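\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\dd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{hyp}[theo]{Hypothesis}

\title[A short construction of variational and viscosity operators]{A short construction of variational and viscosity operators for the Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

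\begin{document}

\begin{abstract}
We give a short proof of the theorems of Roos on the first order Hamilton-Jacobi equation with Lipschitz data, for a Hamiltonian which need be neither convex nor compactly supported. A variational operator satisfying her local Lipschitz estimates is obtained as an upper limit of saddle values of a discrete action. A single doubling lemma then shows that the viscosity operator exists, is unique, and is the limit of the iterates of any variational operator. The convergence is uniform in space, with an error of the order of the time step. The Lax-Oleinik formula is recovered for convex or concave Hamiltonians. The only topological tool is Brouwer's fixed point theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\tag{HJ}\label{HJ}
\dd_t u(t,q)+H(t,q,\dd_q u(t,q))=0,\qquad (t,q)\in\rr\times\rr^d,
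\end{equation}
with Lipschitz initial data. After characteristics have crossed, it can be solved in the viscosity sense of Crandall and Lions \cite{CL83}, or in the variational sense of Sikorav and Chaperon \cite{Ch91}. The two notions agree for convex Hamiltonians, by a theorem of Joukovskaia \cite{Jou}, but not in general. For compactly supported $H$, Wei \cite{Wei} showed that restarting the variational solution at shorter and shorter intervals produces the viscosity solution. Roos \cite{Roos} constructed a variational operator with explicit Lipschitz estimates, and extended both theorems, under the following assumption. It is in force throughout.

\begin{hyp}\label{hyp}
The Hamiltonian $H:\rr\times\rr^d\times\rr^d\to\rr$ is $\cc^2$, and for some $C>0$
\[
\|\dd^2_{(q,p)}H\|\le C,\qquad |\dd_{(q,p)}H|\le C(1+|p|),\qquad |H|\le C(1+|p|)^2 .
\]
\end{hyp}

The proofs of \cite{Wei,Roos} apply a homological or cohomological minmax to a generating family of the flow of a modified Hamiltonian. One must then show that the result depends neither on the subdivision used in the family nor on the modification. Convergence of the iterates comes from a compactness argument and from the uniqueness theory of viscosity solutions. We replace these steps by two observations.

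First, everything that is asked of a variational operator survives a pointwise upper limit. We may therefore discretize the action crudely, cut off the Hamiltonian and smooth the data, all with one parameter $n$, and take a $\limsup$. No generating function of the flow is needed, and no independence statement. Second, two monotone operators which reproduce classical solutions can be compared directly, by inserting smooth functions between their arguments. This makes the iterates a Cauchy family and proves uniqueness at the same time.

\subsection{Classical solutions and characteristics}
A \emph{trajectory} is a solution $\gamma=(q,p)$ of $\dot\gamma=X_H(\tau,\gamma)$, where $X_H=(\dd_pH,-\dd_qH)$. Its \emph{action} is
\[
\aaa_s^t(\gamma)=\int_s^t (p\cdot\dot q-H)\,d\tau=\int_s^t\ell(\tau,\gamma(\tau))\,d\tau,\qquad \ell:=p\cdot\dd_pH-H .
\]
The flow $\phi_s^\tau$ is complete, and Gr\"onwall's lemma gives
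\begin{equation}\label{gron}
1+|p(\tau)|\le e^{C|\tau-s|}(1+|p(s)|),\qquad \Lip(\phi_s^\tau-\id)\le e^{C|\tau-s|}-1 .
\end{equation}
By a \emph{classical solution} we mean a Lipschitz $\cc^2$ solution of \eqref{HJ} on $J\times\rr^d$, where $J$ is an interval with nonempty interior. The next lemma is the standard method of characteristics (see \cite[\S1]{Be12}). Its proof is recalled in Appendix \ref{app}.

\begin{lem}\label{char}
\begin{enumerate}[(a)]
\item If $w$ is a classical solution, $s,t\in J$, and $\gamma=(q,p)$ is a trajectory with $p(s)=\dd_qw(s,q(s))$, then $w(t,q(t))=w(s,q(s))+\aaa_s^t(\gamma)$.
\item If $\psi$ is Lipschitz and $\cc^2$, $s\le t$, and $(e^{C(t-s)}-1)(1+\|d^2\psi\|_\infty)<1$, there is a classical solution $w$ with $J\supset[s,t]$ and $w(s,\cdot)=\psi$.
\end{enumerate}
\end{lem}

\subsection{Viscosity operator}
We use the definitions of \cite{Roos}. A \emph{viscosity operator} is a family $(V_s^t)_{s\le t}$ of maps from the space of Lipschitz functions on $\rr^d$ to itself, with five properties.
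\begin{enumerate}[(1)]
\item Monotonicity: $u\le v$ implies $V_s^tu\le V_s^tv$.
\item Additivity: $V_s^t(u+c)=V_s^tu+c$ for $c\in\rr$.
\item Regularity: $\Lip(V_s^tu)$ is bounded for $t$ in any interval $[s,T]$, and $(t,q)\mapsto V_s^tu(q)$ is locally Lipschitz on $(s,\infty)\times\rr^d$.
\item Compatibility: $V_s^t\,w(s,\cdot)=w(t,\cdot)$ for every classical solution $w$ with $J\supset[s,t]$.
\item Markov property: $V_s^t=V_\tau^tV_s^\tau$ for $s\le\tau\le t$.
\end{enumerate}
Axioms of this kind go back to \cite{AGLM}. They imply that $V_s^tu$ solves \eqref{HJ} in the sense of Crandall and Lions \cite[Proposition 20]{Be12}. This explains the name, but we shall not use it.

\subsection{Variational operator}
A \emph{variational operator} is a family $(R_s^t)_{s\le t}$ of maps of the same space satisfying (1), (2), (3) and:
\begin{enumerate}
\item[(4')] Variational property: if $u$ is Lipschitz and $\cc^1$, $Q\in\rr^d$ and $s\le t$, some trajectory $\gamma=(q,p)$ satisfies $p(s)=du(q(s))$, $q(t)=Q$ and $R_s^tu(Q)=u(q(s))+\aaa_s^t(\gamma)$.
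\end{enumerate}
By Lemma \ref{char}(a), (4') implies (4). Given $s\le t$ and $L\ge0$, we always write
\[
r=(e^{C(t-s)}-1)(1+L),\qquad \rho=L+r=e^{C(t-s)}(1+L)-1 .
\]
The following statement gathers Theorem 1.6 and Propositions 1.7 and 1.8 of \cite{Roos}.

\begin{theo}\label{main}
There is a variational operator $R=R_H$ such that, for $s\le s'\le t'\le t$, $Q\in\rr^d$ and $L$-Lipschitz functions $u,v$:
\begin{enumerate}[(i)]
\item $\Lip(R_s^tu)\le\rho$,
\item $\|R_s^{t'}u-R_s^tu\|_\infty\le Ce^{2C(t-s)}(1+L)^2|t'-t|$,
\item $\|R_{s'}^tu-R_s^tu\|_\infty\le C(1+L)^2|s'-s|$,
\item $|R_s^tu(Q)-R_s^tv(Q)|\le\max_{\bar B(Q,r)}|u-v|$,
\item if $\tilde H$ also satisfies Hypothesis \ref{hyp} with the constant $C$, then
\[
R^t_{s,H}u(Q)-R^t_{s,\tilde H}v(Q)\le\max_{\bar B(Q,r)}(u-v)+(t-s)\max_{[s,t]\times\bar B(Q,r)\times\bar B(0,\rho)}(\tilde H-H).
\]
\end{enumerate}
\end{theo}

Variational operators are not known to be canonical, and we do not claim that ours equals the one in \cite{Roos}. Our discrete action is Chaperon's broken geodesics formula \cite{Ch84} with each generating function replaced by its first order approximation. It is the action of the symplectic Euler scheme, familiar in numerical analysis \cite{LZ}; see also \cite[Appendix 3]{Vit}. Our selector is the saddle value of Rabinowitz \cite{Rab}, in the spirit of the minimax of Hofer and Zehnder \cite{HZ}. The idea of deducing the estimates from the derivative of a family at its critical points is taken from \cite{Wei,Roos}.

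\subsection{From the variational to the viscosity operator}

\begin{theo}\label{iter}
There is exactly one viscosity operator $V$, and it satisfies the estimates (i)--(v). Let $R$ be any variational operator, and let $s=t_0\le\dots\le t_k=t$ have steps at most $\delta$, where $0<\delta\le 1/(5C)$. Then, for every $L$-Lipschitz function $u$,
\[
\big\|R_{t_{k-1}}^{t_k}\cdots R_{t_0}^{t_1}u-V_s^tu\big\|_\infty\le 10\,C\,e^{8C(t-s)}(1+L)^2\,\delta .
\]
\end{theo}

This contains Theorem 1.9 and Proposition 1.10 of \cite{Roos}. There, $R$ is assumed to satisfy (i)--(iv), and the convergence is locally uniform, without a rate. We are not aware of an earlier first order estimate for these iterates. The usual bound for monotone schemes is of order $\sqrt\delta$, see \cite{CL84,Sou85}.

Doubling the variables is the classical device of \cite{CL83}. Its combination with short time classical solutions comes from the pathwise theory of Lions and Souganidis, see \cite{Sou18} and \cite[Appendix A]{See}. Bernard \cite{Be13} compares the two operators on semi-concave data by means of classical barriers.

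\subsection{The convex case}
If $H$ is convex in $p$, set $\LL(\tau,q,\nu)=\sup_p\,(p\cdot\nu-H(\tau,q,p))$, which lies in $[-C,+\infty]$. The Lax-Oleinik operator is
\[
T_s^tu(Q)=\inf_c\Big(u(c(s))+\int_s^t\LL(\tau,c,\dot c)\,d\tau\Big),
\]
where $c$ ranges over Lipschitz curves with $c(t)=Q$. If $H$ is concave in $p$, exchange $\sup$ and $\inf$ in both formulas. The analogue of \cite[Theorem 1.11]{Roos} holds for our operator.

\begin{theo}\label{jouk}
If $H$ is convex in $p$, or concave in $p$, the operator built in Section \ref{build} satisfies $R=T=V$.
\end{theo}

Theorems \ref{main}, \ref{iter} and \ref{jouk} are proved in Sections \ref{build}, \ref{iteration} and \ref{convex} respectively. No result of the papers cited above is used in the proofs.

\section{Constructing a variational operator}\label{build}

\subsection{The discrete action}
Fix $s\le t$, $Q\in\rr^d$ and an $L$-Lipschitz function $u$. Let $n>\max(|s|,|t|,\rho)$ be an integer. We make three approximations.
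\begin{itemize}
\item Let $u_n$ be the convolution of $u$ with a fixed nonnegative mollifier, rescaled to have support in $\bar B(0,1/n)$. It is smooth and $L$-Lipschitz, and $\|u_n-u\|_\infty\le L/n$. If $u$ is $\cc^1$, then $du_n\to du$ locally uniformly.
\item Let $H_n=\chi(p/n)H$, where $\chi:\rr^d\to[0,1]$ is a fixed smooth compactly supported function equal to $1$ on the unit ball. Both $H_n$ and $\dd_{(q,p)}H_n$ are bounded.
\item Cut $[-n,n]$ into $m=2n^2$ consecutive \emph{cells} of length $1/n$. Let $I_1,\dots,I_m$ be their intersections with $[s,t]$; some of them are empty.
\end{itemize}
For $\xi=(z,p)=(z_1,\dots,z_m,p_1,\dots,p_m)\in\rr^{md}\times\rr^{md}$, put $q_i=Q-\sum_{j>i}z_j$ for $0\le i\le m$, so that $q_m=Q$ and $z_i=q_i-q_{i-1}$. The \emph{discrete action} is
\[
S_n(\xi)=u_n(q_0)+\sum_{i=1}^m\Big(p_i\cdot z_i-\int_{I_i}H_n(\tau,q_i,p_i)\,d\tau\Big).
\]
It is $\cc^2$, and $S_n-z\cdot p$ is Lipschitz.

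\begin{lem}\label{crit}
Let $\xi$ be a critical point of $S_n$, and set $p_{m+1}=\dd_QS_n(\xi)$. Then $p_1=du_n(q_0)$ and, for $1\le i\le m$,
\begin{equation}\label{euler}
(q_i,p_{i+1})=(q_{i-1},p_i)+\int_{I_i}X_H(\tau,q_i,p_i)\,d\tau .
\end{equation}
Moreover $|q_i-Q|\le r$ and $|p_i|\le\rho$ for all $i$, and
\begin{equation}\label{value}
S_n(\xi)=u_n(q_0)+\sum_{i=1}^m\int_{I_i}\ell(\tau,q_i,p_i)\,d\tau .
\end{equation}
\end{lem}

\begin{proof}
The equation $\dd_{z_i}S_n=0$ reads
\[
p_i=du_n(q_0)-\sum_{1\le j<i}\int_{I_j}\dd_qH_n(\tau,q_j,p_j)\,d\tau ,
\]
and the same formula holds for $i=m+1$ by the definition of $p_{m+1}$. Since $|\dd_qH_n|\le C(1+|p|)$, induction gives
\[
1+|p_i|\le\lambda_i:=(1+L)\prod_{j<i}(1+C|I_j|)\le1+\rho .
\]
Thus $|p_i|<n$, and $H_n=H$ near all the points involved. The equation $\dd_{p_i}S_n=0$ now reads $z_i=\int_{I_i}\dd_pH(\tau,q_i,p_i)\,d\tau$. This proves \eqref{euler} and \eqref{value}. It also gives $|z_i|\le C|I_i|\lambda_i=\lambda_{i+1}-\lambda_i$, so that $\sum|z_i|\le\rho-L=r$.
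\end{proof}

\subsection{Selecting a critical value}
We use Brouwer's theorem in the following form.

\begin{lem}\label{onto}
A continuous map $F:\rr^k\to\rr^k$ with $F-\id$ bounded is onto.
\end{lem}

\begin{proof}
Given $y_0$, the map $y\mapsto y-F(y)+y_0$ sends a large closed ball into itself, so it has a fixed point.
\end{proof}

Let $\qq$ be the set of $\cc^2$ functions $f(z,p)$ on $\rr^k\times\rr^k$ such that $f-z\cdot p$ is Lipschitz. Let $\Gamma$ be the set of continuous maps $g:\rr^k\to\rr^k\times\rr^k$ such that $g(y)-(y,-y)$ is bounded. For $f\in\qq$, define
\[
\sigma(f)=\inf_{g\in\Gamma}\ \sup_{y\in\rr^k}f(g(y)).
\]

\begin{prop}\label{sel}
\begin{enumerate}[(a)]
\item The number $\sigma(f)$ is finite, and it is a critical value of $f$.
\item Let $(f_\mu)_{\mu\in[\alpha,\beta]}$ be jointly $\cc^2$ in $(\mu,\xi)$. Assume that, for some $M$, each $f_\mu-z\cdot p$ is $M$-Lipschitz and $|\dd_\mu f_\mu(\xi)|\le M(1+|\xi|)$. If $\dd_\mu f_\mu(\xi)\le b$ whenever $\nabla f_\mu(\xi)=0$, then
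\[
\sigma(f_\beta)-\sigma(f_\alpha)\le b(\beta-\alpha).
\]
The same holds with the last two inequalities reversed.
\end{enumerate}
\end{prop}

\begin{proof}
The function $f(y,-y)$ is bounded above, so $\sigma(f)<+\infty$. If $g=(g_1,g_2)\in\Gamma$, Lemma \ref{onto} shows that $(g_1-g_2)/2$ vanishes somewhere. Hence $\sigma(f)\ge\inf_pf(p,p)>-\infty$.

The vector field $Y=\nabla f/(1+|\nabla f|)$ is bounded and locally Lipschitz. The function $D=Y\cdot\nabla f\ge0$ vanishes only at critical points. If $f-z\cdot p$ is $M$-Lipschitz, then
\begin{equation}\label{D}
D(\xi)\ge|\nabla f(\xi)|-1\ge|\xi|-M-1 .
\end{equation}
Note that $\Gamma$ is stable under composition with the flow of a bounded vector field.

(a) Suppose that $c=\sigma(f)$ is not a critical value. By \eqref{D} and compactness, there is $\ep>0$ such that $D\ge\ep$ on $\{|f-c|\le\ep\}$. The time $2$ flow $\Phi$ of $-Y$ then maps $\{f\le c+\ep\}$ into $\{f\le c-\ep\}$. Choose $g\in\Gamma$ with $f\circ g\le c+\ep$. Then $f\circ\Phi\circ g\le c-\ep$, a contradiction.

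(b) Let $Y_\mu,D_\mu$ be associated with $f_\mu$, and fix $b'>b$. On the closed set of $(\mu,\xi)$ where $\dd_\mu f_\mu\ge b'$, we have $D_\mu>0$. The ratio $(\dd_\mu f_\mu-b')/D_\mu$ is continuous on this set, and bounded for large $|\xi|$ by \eqref{D}. It is therefore bounded by some $K\ge0$, and
\[
\dd_\mu f_\mu-KD_\mu\le b'\quad\text{everywhere}.
\]
The left side is the derivative of $f_\mu(\xi(\mu))$ along the solutions of $\xi'=-KY_\mu(\xi)$. The flow $\Phi$ of this equation from $\alpha$ to $\beta$ thus satisfies $f_\beta\circ\Phi\le f_\alpha+b'(\beta-\alpha)$, whence $\sigma(f_\beta)\le\sigma(f_\alpha)+b'(\beta-\alpha)$. Let $b'\to b$. For the reversed inequalities, use the family $f_{\alpha+\beta-\mu}$.
\end{proof}

\subsection{The operator and its Lipschitz estimates}

\begin{defi}
We set $\displaystyle R_s^tu(Q)=\limsup_{n\to\infty}\sigma(S_n)$.
\end{defi}

By Proposition \ref{sel}(a) and Lemma \ref{crit}, the sequence $\sigma(S_n)$ is bounded, and $R_s^su=u$.

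\begin{proof}[Proof of Theorem \ref{main}]
\emph{Estimates.} We fix a large $n$, move the data along a segment with parameter $\mu$, and apply Proposition \ref{sel}(b). When a time varies we do this cell by cell, since the family is $\cc^2$ on each closed cell. The growth assumptions hold because $H_n$ and $\dd_{(q,p)}H_n$ are bounded and the initial data are $L$-Lipschitz. It remains to bound $\dd_\mu S_n$ at critical points, using Lemma \ref{crit}. The resulting inequalities pass to the upper limit.

(i) Replace $Q$ by $Q+\mu e$, with $e\in\rr^d$. Then $|\dd_\mu S_n|=|p_{m+1}\cdot e|\le\rho|e|$.

(ii) Let the final time be $\mu\in[t',t]$, in the $i$-th cell. Then
\[
|\dd_\mu S_n|=|H(\mu,q_i,p_i)|\le C(1+\rho)^2=Ce^{2C(t-s)}(1+L)^2 .
\]

(iii) Let the initial time be $\mu\in[s,s']$, in the $i$-th cell. The sets $I_j$ with $j<i$ have length zero, so $p_i=p_1=du_n(q_0)$. Hence $|\dd_\mu S_n|=|H(\mu,q_i,p_i)|\le C(1+L)^2$.

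(v) Use the initial condition $(1-\mu)v+\mu u$ and the Hamiltonian $(1-\mu)\tilde H+\mu H$, for $\mu\in[0,1]$. They satisfy our assumptions with the same $L$ and $C$. At a critical point,
\[
\dd_\mu S_n=(u_n-v_n)(q_0)+\sum_{i=1}^m\int_{I_i}(\tilde H-H)(\tau,q_i,p_i)\,d\tau ,
\]
which exceeds the right side of (v) by at most $2L/n$.

Taking $\tilde H=H$ in (v) gives (iv), monotonicity and additivity. Regularity follows from (i) and (ii).

\emph{Variational property.} Let $u$ be $\cc^1$. Pass to a subsequence along which $\sigma(S_n)\to R_s^tu(Q)$, and choose a critical point of $S_n$ with value $\sigma(S_n)$. Let $\bar\gamma_n$ be the step function equal to $(q_i,p_i)$ in the interior of $I_i$, and set
\[
\gamma_n(\tau)=(q_0,p_1)+\int_s^\tau X_H(\tau',\bar\gamma_n(\tau'))\,d\tau' .
\]
By \eqref{euler}, $\gamma_n$ goes from $(q_{i-1},p_i)$ to $(q_i,p_{i+1})$ during $I_i$, with speed at most $C(1+\rho)$. So the curves $\gamma_n$ are bounded and equi-Lipschitz, and $\gamma_n-\bar\gamma_n=O(1/n)$. Along a further subsequence, $\gamma_n$ and $\bar\gamma_n$ converge uniformly to a curve $\gamma=(q,p)$. Passing to the limit in the last display shows that $\gamma$ is a trajectory, with $q(t)=Q$ and $p(s)=du(q(s))$. Passing to the limit in \eqref{value} gives $R_s^tu(Q)=u(q(s))+\aaa_s^t(\gamma)$.
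\end{proof}

\section{Iterating a variational operator}\label{iteration}

\subsection{Comparison of exact steps}

\begin{defi}
An \emph{exact step} from $s$ to $t$ is a map $A$ of the space of Lipschitz functions which is monotone and additive, and satisfies $A\,w(s,\cdot)=w(t,\cdot)$ for every classical solution $w$ with $J\supset[s,t]$. A \emph{chain} along a subdivision $s=t_0\le\dots\le t_k=t$ is a product $A_k\cdots A_1$, where $A_i$ is an exact step from $t_{i-1}$ to $t_i$.
\end{defi}

Each member of a variational or viscosity operator is an exact step. A chain is itself an exact step from $s$ to $t$. Monotonicity and additivity imply $\|Au-Av\|_\infty\le\|u-v\|_\infty$.

Given $\ep>0$, write $\br{x}=\sqrt{|x|^2+\ep^2}$. This function is convex and $1$-Lipschitz, and its Hessian has norm at most $1/\ep$.

\begin{lem}[Doubling]\label{doubling}
Let $A,B$ be exact steps from $s$ to $t=s+h$. Let $K\ge0$, and assume that $\theta=e^{Ch}-1$ satisfies $\theta(1+2K/\ep)\le1/2$. If $a,b$ are Lipschitz functions with
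\[
a(x)-b(y)\le K\br{x-y}\qquad\text{for all }x,y\in\rr^d,
\]
then $Aa(x)-Bb(y)\le K'\br{x-y}$ for all $x,y\in\rr^d$, where $1+K'=e^{4Ch}(1+K)$.
\end{lem}

\begin{proof}
Fix $x_0,y_0\in\rr^d$, and put
\[
\psi(x)=\frac K2\br{2x-x_0-y_0},\qquad p_0=K\,\frac{x_0-y_0}{\br{x_0-y_0}} .
\]
Then $\|d^2\psi\|_\infty\le2K/\ep$ and $d\psi(x_0)=-d\psi(y_0)=p_0$. Since $\br{\cdot}$ is even and convex, $K\br{x-y}\le\psi(x)+\psi(y)$, with equality at $(x_0,y_0)$. Hence $a(x)-\psi(x)\le b(y)+\psi(y)$ for all $x,y$, and there is a constant $c$ such that
\[
a\le c+\psi,\qquad b\ge c-\psi .
\]
Let $\gamma$ and $\tilde\gamma$ be the trajectories starting at time $s$ from $(x_0,p_0)$ and $(y_0,p_0)$. Let $x_1$ and $y_1$ be their positions at time $t$. By Lemma \ref{char}, both $\psi$ and $-\psi$ start classical solutions defined up to time $t$, and
\[
Aa(x_1)\le c+\psi(x_0)+\aaa_s^t(\gamma),\qquad Bb(y_1)\ge c-\psi(y_0)+\aaa_s^t(\tilde\gamma).
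\]

We compare the two actions. Hypothesis \ref{hyp} gives $|\dd_{(q,p)}\ell|\le2C(1+|p|)$. By \eqref{gron}, at time $\tau$ both trajectories satisfy $1+|p|\le e^{C(\tau-s)}(1+K)$, and their distance is at most $e^{C(\tau-s)}|x_0-y_0|$. Therefore
\[
\aaa_s^t(\gamma)-\aaa_s^t(\tilde\gamma)\le\int_s^t2C(1+K)e^{2C(\tau-s)}|x_0-y_0|\,d\tau=(e^{2Ch}-1)(1+K)|x_0-y_0| .
\]
As $\psi(x_0)+\psi(y_0)=K\br{x_0-y_0}$, we obtain
\[
Aa(x_1)-Bb(y_1)\le\big(e^{2Ch}(1+K)-1\big)\br{x_0-y_0}.
\]
By \eqref{gron} again, $|x_1-y_1|\ge(1-\theta)|x_0-y_0|$. For $\theta\le1/2$ we have $1-\theta\ge(1+\theta)^{-2}=e^{-2Ch}$. Thus $\br{x_0-y_0}\le e^{2Ch}\br{x_1-y_1}$, and the conclusion holds at $(x_1,y_1)$.

Finally, the map $(x_0,y_0)\mapsto(x_1,y_1)$ is continuous. It is at bounded distance from the identity because $|p_0|\le K$. By Lemma \ref{onto}, it is onto.
\end{proof}

\begin{prop}\label{chains}
Let $A,B$ be chains along the same subdivision of $[s,t]$, with steps at most $\delta$, where $0<\delta\le1/(5C)$. If $u$ is $L$-Lipschitz, then
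\[
\|Au-Bu\|_\infty\le\kappa\delta,\qquad \kappa:=10\,C\,e^{8C(t-s)}(1+L)^2 .
\]
\end{prop}

\begin{proof}
Put $\bar K=e^{4C(t-s)}(1+L)$ and $\ep=10C\bar K\delta$. For each step, $\theta\le\frac54C\delta\le\frac14$, so $\theta(1+2K/\ep)\le\frac12$ whenever $K\le\bar K$. Start from $u(x)-u(y)\le L\br{x-y}$ and apply Lemma \ref{doubling} to each step in turn. At time $t_i$ the constant is $e^{4C(t_i-s)}(1+L)-1\le\bar K$. Taking $x=y$ at the end gives $Au-Bu\le\bar K\ep=\kappa\delta$. Now exchange $A$ and $B$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{iter}]
\emph{First step: convergence.} Let $R$ be the operator of Section \ref{build}, and let $R_\pi$ be its product along a subdivision $\pi$ of $[s,t]$ with steps at most $\delta$. If $\pi'$ refines $\pi$, then $R_{\pi'}$ is also a chain along $\pi$, by grouping its factors. Proposition \ref{chains} gives
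\[
\|Au-R_{\pi'}u\|_\infty\le\kappa\delta\qquad\text{for every chain $A$ along $\pi$}.
\]
Any two subdivisions have a common refinement. Taking $A=R_\pi$, we see that $R_\pi u$ converges uniformly as the mesh tends to $0$. Call the limit $V_s^tu$. Letting the mesh of $\pi'$ tend to $0$, we get
\begin{equation}\label{rate}
\|Au-V_s^tu\|_\infty\le\kappa\delta\qquad\text{for every chain $A$ along $\pi$}.
\end{equation}
In particular, the error estimate of the theorem holds for every variational operator.

\emph{Second step: estimates.} Let $\lambda(\tau)=e^{C(\tau-s)}(1+L)$ and $u^i=R_{t_{i-1}}^{t_i}\cdots R_{t_0}^{t_1}u$. By (i) and (ii) for $R$,
\[
1+\Lip(u^i)\le\lambda(t_i),\qquad\|u^i-u^{i-1}\|_\infty\le C\lambda(t)^2(t_i-t_{i-1}).
\]
This gives (i) for $V$, and also (ii), on using subdivisions that contain $t'$. When (v) is applied to the $i$-th step, the radius in momentum is $\lambda(t_i)-1\le\rho$ and the radius in position is $\lambda(t_i)-\lambda(t_{i-1})$. The latter radii add up to $r$. So (v) holds for $R_\pi$, hence for $V$, and (iv) follows.

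\emph{Third step: the axioms.} Properties (1), (2) and (4) pass to the limit, and (3) follows from (i) and (ii). If $\pi_1$ subdivides $[s,\tau]$ and $\pi_2$ subdivides $[\tau,t]$, then
\[
\|R_{\pi_2}R_{\pi_1}u-V_\tau^tV_s^\tau u\|_\infty\le\|R_{\pi_1}u-V_s^\tau u\|_\infty+\|R_{\pi_2}V_s^\tau u-V_\tau^tV_s^\tau u\|_\infty .
\]
The right side tends to $0$ with the meshes, which proves (5). By (5) and (ii),
\[
\|V_{s'}^tu-V_s^tu\|_\infty\le\|u-V_s^{s'}u\|_\infty\le Ce^{2C(s'-s)}(1+L)^2(s'-s).
\]
Applying this to small pieces of $[s,s']$ and adding removes the exponential factor, and gives (iii).

\emph{Fourth step: uniqueness.} If $W$ is a viscosity operator, the Markov property makes $W_s^t$ a chain along every subdivision of $[s,t]$. Hence $W_s^t=V_s^t$ by \eqref{rate}.
\end{proof}

\section{The convex case}\label{convex}

We follow the usual pattern of weak KAM theory \cite{Fat}: we show that $R$ is dominated by the Lagrangian action along all curves, with equality along characteristics.

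\begin{proof}[Proof of Theorem \ref{jouk}]
Assume that $H$ is convex in $p$, and let $u$ be $L$-Lipschitz.

\emph{First step: $R\le T$.} Fix $s\le\tau<\tau+h\le t$ and $Q,\nu\in\rr^d$. Consider $S_n$ with final time $\tau+\mu$ and final point $Q+\mu\nu$, for $0\le\mu\le h$. If $\tau+\mu$ lies in the $i$-th cell, the sets $I_j$ with $j>i$ have length zero. At a critical point, \eqref{euler} then gives $q_i=Q+\mu\nu$ and $p_{m+1}=p_i+O(1/n)$, so
\[
\dd_\mu S_n=p_i\cdot\nu-H(\tau+\mu,Q+\mu\nu,p_i)+O(1/n),\qquad|p_i|\le\rho .
\]
We apply Proposition \ref{sel}(b) cell by cell and let $n\to\infty$. Since $H$ is uniformly continuous on compact sets, this yields, as $h\to0$,
\[
R_s^{\tau+h}u(Q+h\nu)-R_s^\tau u(Q)\le h\max_{|p|\le\rho}\big(p\cdot\nu-H(\tau,Q,p)\big)+o(h).
\]
The maximum is at most $\LL(\tau,Q,\nu)$. Now let $c$ be a Lipschitz curve. By (i) and (ii), the function $\tau\mapsto R_s^\tau u(c(\tau))$ is Lipschitz. By (i) and the last display, its derivative is at most $\LL(\tau,c,\dot c)$ almost everywhere. Integrating gives $R_s^tu\le T_s^tu$.

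\emph{Second step: $R\ge T$.} Along a trajectory, convexity gives $\LL(\tau,q,\dot q)=p\cdot\dot q-H$. The variational property therefore implies $R_s^tu\ge T_s^tu$ when $u$ is $\cc^1$. Both operators are monotone and additive, so the general case follows by uniform approximation.

Concatenation of curves shows that $T$ has the Markov property. Thus $R=T$ is a viscosity operator, and it equals $V$ by Theorem \ref{iter}. In the concave case, replace the maximum by a minimum and reverse the inequalities, using the last sentence of Proposition \ref{sel}.
\end{proof}

\appendix
\section{The method of characteristics}\label{app}

\begin{proof}[Proof of Lemma \ref{char}]
(a) The vector field $\dd_pH(\tau,x,\dd_qw(\tau,x))$ is bounded and $\cc^1$. Let $x(\tau)$ be its integral curve with $x(s)=q(s)$, and set $\eta(\tau)=\dd_qw(\tau,x(\tau))$. Differentiating \eqref{HJ} in $q$ gives $\dot\eta=-\dd_qH(\tau,x,\eta)$, so $(x,\eta)=\gamma$. Then $\frac{d}{d\tau}w(\tau,q(\tau))=p\cdot\dot q-H$, and we integrate.

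(b) Choose a bounded open interval $J\supset[s,t]$ on which $(e^{C|\tau-s|}-1)(1+\|d^2\psi\|_\infty)<1$. Write $\gamma_q(\tau)=(Q,P)(\tau,q)=\phi_s^\tau(q,d\psi(q))$. By \eqref{gron}, the map $q\mapsto Q(\tau,q)-q$ is a contraction for each $\tau\in J$. Hence $(\tau,q)\mapsto(\tau,Q)$ is a $\cc^1$ diffeomorphism of $J\times\rr^d$, and we may define
\[
w(\tau,Q(\tau,q))=\psi(q)+\aaa_s^\tau(\gamma_q).
\]
Hamilton's equations give $\dd_q\big(P\cdot\dd_\tau Q-H(\tau,Q,P)\big)=\dd_\tau(P\cdot\dd_qQ)$. Integrating in $\tau$, we find that the right side of the definition has $q$-derivative $P\cdot\dd_qQ$. Its $\tau$-derivative is $P\cdot\dd_\tau Q-H$. In other words, $dw=P\,dQ-H(\tau,Q,P)\,d\tau$. The coefficients are $\cc^1$, and they are bounded by \eqref{gron}. So $w$ is a classical solution.
\end{proof}

\end{document}
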